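\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\1}{{\mathds 1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\bp}{\noindent {\em Proof: }}
\newcommand{\ep}{\hfill $\square$ \medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Critical curves of Riesz inequalities]{The critical curves of Riesz inequalities on graphs with a slow diffusion}
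\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feneuil showed that, on a Vicsek graph, the inequality $\|\nabla f\|_p\le C\|\Delta^\gamma f\|_p$ holds below an explicit line of the $(1/p,\gamma)$-plane and fails above it. We consider all graphs with volume exponent $D$ and sub-Gaussian estimates of exponent $\beta>2$. Each has a critical curve, and we determine, up to uniform closure, which curves occur: they are the concave functions that satisfy a short list of linear constraints. This yields the best ranges for the Riesz and reverse Riesz inequalities in terms of $(D,\beta)$. In particular, Feneuil's theorem survives without the tree assumption exactly when $p\ge2$.

We also prove that every such graph has bounded super-Riesz transforms $\nabla\Delta^{-\gamma}$, $\gamma>\frac12$, on $L^p$ for all $1\le p<2$.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} graphs, sub-Gaussian estimates, Riesz transform, super-Riesz transform, reverse Riesz inequality, Laakso-type graphs.

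\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

Let $(G,\mu)$ be an infinite weighted graph with Markov operator $P$, Laplacian $\Delta=I-P$ and gradient $\nabla$. The norms of $\nabla f$ and $\Delta^{1/2}f$ agree in $L^2$. In $L^p$ the gradient may behave like another power of $\Delta$, and one asks for which $\gamma\in(0,1)$ the inequalities
\begin{equation}\label{R}\tag{R$_{p,\gamma}$}
\|\nabla f\|_p\le C\|\Delta^\gamma f\|_p
\end{equation}
and
\begin{equation}\label{RR}\tag{RR$_{p,\gamma}$}
\|\Delta^\gamma f\|_p\le C\|\nabla f\|_p
\end{equation}
hold for all finitely supported $f$. We are interested in graphs where a ball of radius $r$ has volume of order $r^D$, and where the random walk needs a time of order $r^\beta$ to leave it. The possible values are $2\le\beta\le D+1$ \cite{Bar04}, and the diffusion is called slow when $\beta>2$. Among the known results are the following.
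\begin{itemize}
\item The inequalities with $\gamma<\frac12$ go back to L.~Chen \cite{Che15}. For $\gamma=\frac12$ and $1<p\le2$, \eqref{R} follows from doubling and sub-Gaussian upper bounds \cite{CCFR17}.
\item Devyver, Russ and Yang \cite{DRY23} obtained a version of \eqref{R} for $\gamma<1-D/\beta$ on some fractal-like cable systems. Devyver and Russ \cite{DR24} found the exponent $\gamma^*(p)$ below on the Vicsek cable system.
\item Alonso Ruiz, Baudoin and L.~Chen \cite{ABC26} proved pseudo-Poincar\'e inequalities on sub-Gaussian graphs, which give sufficient conditions for \eqref{RR} in terms of $(D,\beta)$.
\end{itemize}
The picture is best understood for Vicsek graphs, that is, for trees with $\beta=D+1$.

\begin{theorem}[Feneuil \cite{Fen26}]\label{ThF}
Let $G$ be a $D$-dimensional Vicsek graph, $1<p<\infty$, and $\gamma^*(p):=\frac1{D+1}\big(1+\frac{D-1}p\big)$. If $\gamma<\gamma^*(p)$, then \eqref{R} holds and \eqref{RR} fails. If $\gamma>\gamma^*(p)$, then \eqref{RR} holds and \eqref{R} fails.
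\end{theorem}

For $D>1$ and $p<2$ this gives bounded \emph{super-Riesz transforms} $\nabla\Delta^{-\gamma}$, $\gamma>\frac12$. The case $\gamma=\gamma^*(p)$ has since been settled on Ahlfors regular metric trees by Baudoin, A.~Chen and L.~Chen \cite{BCC26}. Both papers use that every $1$-form on a tree is a gradient. Our aim is to find what replaces Theorem~\ref{ThF} when $G$ has cycles and $\beta$ is arbitrary.

\subsection{Main results}

We write $\cG(D,\beta)$ for the class of graphs that satisfy the conditions \eqref{LB}, \eqref{AR}, \eqref{UE} and \eqref{P} of Subsection~\ref{SsCond}. These are the graphs with \eqref{LB}, volume exponent $D$ and two-sided sub-Gaussian estimates (see \cite{BB04,Bar17}; we do not use this equivalence). Lazy walks on the Vicsek, Sierpi\'nski gasket and Sierpi\'nski carpet graphs are examples.

The {\bf critical curve} of $G$ is the function $\Gamma_G$ defined on $[0,1]$ by
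\[
\Gamma_G(1/p):=\liminf_{k\to\infty}\frac{-\log N_p(k)}{\log k},\qquad N_p(k):=\|\nabla P^k\|_{p\to p}.
\]
The name comes from an elementary fact (Lemma~\ref{lemCurve}): for $1<p<\infty$, \eqref{R} holds if $\gamma<\Gamma_G(1/p)$ and fails if $\gamma>\Gamma_G(1/p)$. Our first result says which curves occur.

\begin{theorem}\label{ThCurves}
Let $2<\beta\le D+1$. Let $\cK(D,\beta)$ be the set of concave functions $\Gamma:[0,1]\to\R$ such that
\begin{enumerate}
\item[\rm(K1)] $\Gamma(\frac12)=\frac12$;
\item[\rm(K2)] $0\le\Gamma(t)-\Gamma(s)\le\frac D\beta(t-s)$ whenever $s<t$;
\item[\rm(K3)] $(\beta-D)_+\le\beta\,\Gamma(t)\le\min\{\beta-1,\ 1+(D-1)t\}$ for all $t$.
\end{enumerate}
Then $\cK(D,\beta)$ is the closure of $\{\Gamma_G:\,G\in\cG(D,\beta)\}$ for the uniform norm.
\end{theorem}

To describe the consequences for a single $p$, set
\[
\sigma(p):=\frac1p+\Big(1-\frac2p\Big)\Big(1-\frac D\beta\Big)_+,\qquad
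\tau(p):=\frac1\beta\Big(1+\frac{D-1}p\Big),
\]
\[
\gamma_1(p):=\min\Big\{\frac12,\tau(p)\Big\},\qquad
\gamma_2(p):=\min\Big\{\sigma(p),1-\frac1\beta\Big\}.
\]

\begin{corollary}\label{CorRange}
Let $2<\beta\le D+1$, $1<p<\infty$ and $0<\gamma<1$.
\begin{enumerate}[(i)]
\item The inequality \eqref{R} holds on every graph of $\cG(D,\beta)$ if $\gamma$ is smaller than both $\gamma_1(p)$ and $\gamma_2(p)$, and on none if $\gamma$ is larger than both. If $\gamma$ lies strictly between them, it holds on some graphs of the class and fails on others.
\item Let $\gamma_3(p):=\sigma(p)$ for $p\le2$ and $\gamma_3(p):=\gamma_1(p)$ for $p\ge2$. Then \eqref{RR} holds on every graph of $\cG(D,\beta)$ if $\gamma>\gamma_3(p)$, and fails on some graph of the class if $\gamma<\gamma_3(p)$.
\item If $p\ge2$, the conclusion of Theorem~\ref{ThF} holds on every graph of $\cG(D,D+1)$. If $p<2$ and $\gamma>\frac12$, then \eqref{R} fails on some graph of $\cG(D,D+1)$.
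\end{enumerate}
\end{corollary}

The exponents $\sigma$ and $\tau$ appear in \cite{ABC26}. The positive halves of (ii) and (iii), and the bounds $(\beta-D)_+$ and $1+(D-1)t$ in (K3), can be deduced from that paper. The new point is that (K1)--(K3) and concavity are the only constraints, so that these exponents are optimal.

By (i), when $p<2$ no exponent $\gamma>\frac12$ works for a whole class. Our second result is that each individual graph has one. It does not require Ahlfors regularity.

\begin{theorem}\label{ThSuper}
Let $(G,\mu)$ satisfy \eqref{LB}, \eqref{D}, \eqref{UE} and \eqref{P} for some $\beta>2$. Then there is $\varepsilon>0$ such that
\begin{equation}\label{L1}
\|\nabla P^k\|_{1\to1}\le Ck^{-\frac12-\varepsilon}\qquad\text{for }k\ge1.
\end{equation}
Consequently, with $\gamma_\varepsilon(p):=\frac12+\varepsilon(\frac2p-1)$:
\begin{itemize}
\item if $1\le p<2$ and $\gamma<\gamma_\varepsilon(p)$, then \eqref{R} holds, and \eqref{RR} fails for $p>1$;
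\item if $2<p<\infty$ and $\gamma>\gamma_\varepsilon(p)$, then \eqref{RR} holds and \eqref{R} fails.
\end{itemize}
\end{theorem}

In particular, the usual Riesz inequality ($\gamma=\frac12$) holds in $L^1$ on the gasket and carpet graphs. The proof makes quantitative the argument of Kajino and Murugan \cite{KM20} for the singularity of energy measures. A related result on the reverse side is due to Yang \cite{Yan26}. He shows that the $p$-walk dimension divided by $p$ is strictly decreasing unless it equals $1$, assuming matching Poincar\'e and capacity bounds for an interval of values of $p$.

Theorem~\ref{ThSuper} also shows that the closure is needed in Theorem~\ref{ThCurves}, since the element $1/p\mapsto\gamma_1(p)$ of $\cK(D,\beta)$ is not a critical curve. We make no claim about \eqref{R} on the critical curve itself.

\subsection{Plan of the article and notation}

Section~\ref{S2} describes the setting and relates $\Gamma_G$ to the two inequalities. Section~\ref{S3} proves (K1)--(K3). In Section~\ref{S4} we construct the graphs needed for Theorem~\ref{ThCurves} and Corollary~\ref{CorRange}. Theorem~\ref{ThSuper} is proved in Section~\ref{S5}.

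The notation $A\lesssim B$ stands for $A\le CB$ with a harmless constant $C$, and $A\approx B$ for a two-sided bound. We write $p'$ for the conjugate exponent, and $u_E$ or $\fint_Eu$ for the $m$-average of $u$ on $E$.

\section{The discrete setting}\label{S2}

\subsection{Conditions on graphs}\label{SsCond}

The graph $G$ is infinite and connected, with symmetric weights $\mu_{xy}\ge0$, and $x\sim y$ means $\mu_{xy}>0$. We use the measure $m(x)=\sum_y\mu_{xy}$, the graph distance $\delta$, the balls $B(x,r)=\{\delta(x,\cdot)<r\}$ and their volumes $V(x,r)$. We set
\[
Pf(x)=\frac1{m(x)}\sum_y\mu_{xy}f(y),\qquad |\nabla f|^2(x)=\frac1{2m(x)}\sum_y\mu_{xy}|f(x)-f(y)|^2 .
\]
The kernel of $P^k$ with respect to $m$ is $p_k$, the random walk is $(X_k)$, and $T_U$ is its exit time from $U$. Our conditions, required with uniform constants, are
\begin{gather}
x\sim x\ \text{ for all }x,\quad\text{and}\quad\mu_{xy}\ge c\,m(x)\ \text{ whenever }x\sim y;\tag{LB}\label{LB}\\
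V(x,2r)\le CV(x,r);\tag{D}\label{D}\\
V(x,r)\approx(1+r)^D;\tag{AR$_D$}\label{AR}\\
p_{k-1}(x,y)\le\frac C{V(x,k^{1/\beta})}\exp\Big(-c\Big[\frac{\delta(x,y)^\beta}k\Big]^{\frac1{\beta-1}}\Big);\tag{UE$_\beta$}\label{UE}\\
\sum_{B(x,r)}|u-u_{B(x,r)}|^2m\le Cr^\beta\sum_{B(x,\lambda r)}|\nabla u|^2m,\quad\text{for a fixed }\lambda\ge1.\tag{P$_\beta$}\label{P}
\end{gather}
Under \eqref{LB} and \eqref{AR}, the degrees are bounded, $m\approx1$, and $\mu_{xy}\approx1$ on edges. H\"older's inequality along a geodesic then gives
\begin{equation}\label{path}
|f(x)-f(y)|^p\lesssim\rho^{p-1}\sum_{B(x,\rho)}|\nabla f|^pm\qquad\text{for }y\in B(x,\rho).
\end{equation}
So \eqref{P} is automatic when $\beta=D+1$, and the Vicsek graphs of \cite{Fen26} are exactly the trees in $\cG(D,D+1)$.

We use two known consequences of \eqref{LB}, \eqref{D} and \eqref{UE}; see \cite[Subsection 2.2]{Fen26} and \cite{Dun06}. The first is analyticity: for $1<p<\infty$ and $\gamma\ge0$,
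\begin{equation}\label{analytic}
\|\Delta^\gamma P^k\|_{p\to p}\lesssim(1+k)^{-\gamma}.
\end{equation}
The second is that $k|p_k-p_{k-1}|$ obeys a bound of the form \eqref{UE}. Hence, for every $A>0$, $k\ge1$ and $r=k^{1/\beta}$,
\begin{equation}\label{kernel}
p_k(x,y)+k\,|\Delta p_k(x,\cdot)(y)|\le\frac{C_A}{V(x,r)}\Big(1+\frac{\delta(x,y)}r\Big)^{-A}.
\end{equation}
By the strong Markov property, $\PP_x(T_{B(x,s)}\le k)\le2\sup_{z,\,j\le k}\PP_z(\delta(z,X_j)\ge s/2)$. Therefore
\begin{equation}\label{exit}
\PP_x(T_{B(x,s)}\le k)\le C_A(ks^{-\beta})^A\qquad\text{for every }A>0.
\end{equation}

\subsection{The critical curve}

The next lemma collects standard semigroup arguments. It involves the pseudo-Poincar\'e inequality
\begin{equation}\label{PP}
\|f-P^kf\|_p\lesssim k^\gamma\|\nabla f\|_p\qquad\text{for }k\ge1\text{ and finitely supported }f.
\end{equation}

\begin{lemma}\label{lemCurve}
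Assume \eqref{LB}, \eqref{D} and \eqref{UE}, and let $1<p<\infty$.
\begin{enumerate}[(a)]
\item \eqref{R} holds if $\gamma<\Gamma_G(1/p)$, and this is also true for $p=1$. It fails if $\gamma>\Gamma_G(1/p)$.
\item \eqref{RR} implies \eqref{PP}, which implies {\rm(RR$_{p,\gamma'}$)} for all $\gamma'\in(\gamma,1)$.
\item \eqref{PP} implies $\gamma\ge\Gamma_G(1/p)$.
\item \eqref{RR} holds if $\gamma>1-\Gamma_G(1/p')$.
\item $\Gamma_G$ is nonnegative and concave, and $\Gamma_G(\frac12)=\frac12$.
\item If \eqref{AR} and \eqref{RR} hold, then $\|f\|_p\lesssim\rho^{\beta\gamma}\|\nabla f\|_p$ for $f$ supported in a ball of radius $\rho\ge1$. In particular $\gamma\ge1/\beta$.
\end{enumerate}
\end{lemma}

\bp
(a) Write $(1-z)^{-\gamma}=\sum a_kz^k$, where $a_k\approx(1+k)^{\gamma-1}$. Since $m(G)=\infty$, $\Delta$ is injective on $L^2$. By the spectral theorem, $\sum a_kt^kP^k\Delta^\gamma f$ tends to $f$ in $L^2$, hence pointwise, as $t\uparrow1$. Fatou's lemma gives $\|\nabla f\|_p\le\sum a_kN_p(k)\|\Delta^\gamma f\|_p$. Conversely, \eqref{R} and \eqref{analytic} give $N_p(k)\lesssim k^{-\gamma}$.

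(b) Apply \eqref{analytic} to $f-P^kf=\sum_{j<k}\Delta^{1-\gamma}P^j\Delta^\gamma f$. For the second claim, use $\Delta^{\gamma'}=\sum_{k\ge1}b_k(I-P^k)$, where $b_k\approx k^{-1-\gamma'}$.

(c) Otherwise $\|P^k-P^{2k}\|_{p\to p}\lesssim k^\gamma N_p(k)\lesssim k^{-\eta}$ for some $\eta>0$. Since $P^kf\to0$ pointwise, a dyadic summation gives $\|P^k\|_{p\to p}\lesssim k^{-\eta}$. This contradicts \eqref{D}, because $P^k\1_{B(x,2k)}=1$ on $B(x,k)$.

(d) We have $|\langle\Delta P^jf,g\rangle|\le\|\nabla f\|_p\|\nabla P^jg\|_{p'}$, so $\|f-P^kf\|_p\le\sum_{j<k}N_{p'}(j)\|\nabla f\|_p$. Now use (b).

(e) The operators $\nabla P^k$ are uniformly bounded, and concavity follows from the Riesz--Thorin theorem. Both inequalities hold at $(p,\gamma)=(2,\frac12)$, so (a)--(c) give $\Gamma_G(\frac12)=\frac12$.

(f) We have $\|P^kf\|_p\lesssim k^{-D/(\beta p')}\|f\|_1\lesssim(\rho k^{-1/\beta})^{D/p'}\|f\|_p$. So $\|P^kf\|_p\le\frac12\|f\|_p$ for some $k\approx\rho^\beta$, and \eqref{PP} applies. For the last claim take $f=(\rho-\delta(x,\cdot))_+$.
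\ep

\section{Constraints on the critical curve}\label{S3}

\begin{proposition}\label{propNec}
If $G$ satisfies \eqref{LB}, \eqref{AR} and \eqref{UE}, then $\Gamma_G\in\cK(D,\beta)$.
\end{proposition}

\bp
Concavity and (K1) are in Lemma~\ref{lemCurve}. Up to constants, we may view $\nabla P^k$ as a matrix indexed by edges and vertices, acting between unweighted $\ell^p$ spaces. Fix $\eta>0$, and let $S_k$ be this matrix truncated to distances at most $\rho:=k^{1/\beta+\eta}$. By \eqref{kernel}, $\nabla P^k-S_k$ has norm $O(k^{-A})$ on every $\ell^p$, for every $A$. By bounded overlap, $\|S_k\|_{p\to p}\approx\sup_B\|S_k\1_B\|_{p\to p}$, where $B$ runs over the balls of radius $\rho$.

\step{Condition (K2).} Let $1\le p<q\le\infty$ and $\nu=D(\frac1p-\frac1q)$, and let $f$ be supported in a ball of radius $\rho$. First,
\[
\|S_kf\|_q\le\|S_kf\|_p\lesssim(N_p(k)+k^{-A})\rho^\nu\|f\|_q .
\]
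Next, $S_{2k}f$ is supported in a ball of radius $C\rho$, and $\|P^k\|_{p\to q}\lesssim k^{-\nu/\beta}$. Hence
\[
\|S_{2k}f\|_p\lesssim\rho^\nu\|S_{2k}f\|_q\lesssim\rho^\nu\big(N_q(k)k^{-\nu/\beta}+k^{-A}\big)\|f\|_p .
\]
Since $N_p$ is nonincreasing and $\eta$, $A$ are arbitrary, these two bounds give (K2).

\step{The lower bound in (K3).} Let $u=p_k(x,\cdot)$, and let $y\sim y'$ with $u(y)>u(y')$. The set $F=\{u\ge u(y)\}$ is finite, and by \eqref{kernel},
\[
\mu_{yy'}(u(y)-u(y'))\le\sum_{z\in F,\,z'\notin F}\mu_{zz'}(u(z)-u(z'))=\sum_F\Delta u\;m\lesssim\frac1k .
\]
Thus $\|S_k\|_{\infty\to\infty}\lesssim\rho^D/k$, and $\Gamma_G(t)\ge\Gamma_G(0)\ge(1-D/\beta)_+$.

\step{The upper bounds in (K3).} By (K2) we may take $t=1/p$ with $1<p<\infty$. Parts (d) and (f) of Lemma~\ref{lemCurve}, applied at $p'$, give $\Gamma_G(1/p)\le1-1/\beta$. By Jensen's inequality,
\[
\|f-P^kf\|_p^p\le\sum_{x,y}p_k(x,y)|f(x)-f(y)|^pm(x)m(y).
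\]
Split the sum over $y$ into annuli of radii $2^jk^{1/\beta}$, $j\ge0$, and use \eqref{path} and \eqref{kernel}. This gives
\begin{equation}\label{PPtau}
\|f-P^kf\|_p^p\lesssim\sum_{j\ge0}2^{-jA}(2^jk^{1/\beta})^{p-1+D}\|\nabla f\|_p^p\lesssim k^{p\tau(p)}\|\nabla f\|_p^p .
\end{equation}
So $\Gamma_G(1/p)\le\tau(p)$ by Lemma~\ref{lemCurve}(c).
\ep

\section{Graphs with a prescribed critical curve}\label{S4}

We use repeated substitution of edges, with gluing along large sets. Constructions of this kind come from Laakso \cite{Laa00} and Barlow \cite{Bar04}, and ours is close to the iterated graph systems of \cite{AES25}. We allow different cells at the same level, which is what lets us reach $\beta=D+1$.

\subsection{Cell graphs}

Fix integers $M\ge5$ and $a\ge1$, and let $J=\Z/a\Z$. A {\bf pattern} is a finite simple graph with two parts. Its \emph{core} is connected and has two marked vertices $v^-,v^+$ at distance $M-2$. In addition there are $2a$ \emph{terminals} $t_i^\pm$, $i\in J$, and $t_i^\pm$ is joined only to $v^\pm$, by an edge called a \emph{leg}.

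An {\bf $n$-cell} is a finite graph with two \emph{faces}, which are sets of vertices labelled by $J^n$. A $0$-cell is an edge, and its faces are its endpoints. To build an $n$-cell, take a pattern and replace each vertex $v$ by $\{v\}\times J^{n-1}$. Replace each edge $vv'$ by an $(n-1)$-cell, whose faces are identified with $\{v\}\times J^{n-1}$ and $\{v'\}\times J^{n-1}$ through their labels. All the legs at the same marked vertex must receive the same cell, with the same orientation. The two new faces are $\bigcup_i\{t_i^\pm\}\times J^{n-1}\simeq J^n$. The core of the $n$-cell is the union of the $(n-1)$-cells that do not come from legs.

A {\bf cell graph} is a union $G=\bigcup_nQ_n$, where $Q_n$ is an $n$-cell, $Q_{n-1}$ is one of the $(n-1)$-cells of its core, and only finitely many patterns are used in all. Every edge has weight $1$, and we add a loop of weight $1$ at each vertex. Loops are not counted as edges of cells. For each $n$, the graph $G$ is a union of $n$-cells glued along their faces, which we call $n$-faces. For an $n$-cell $Q$, we write $|Q|$ for its number of edges and $Q^*$ for the union of the $n$-cells that meet it. Until Subsection~\ref{SsProof}, constants may depend on $G$.

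We record four properties, which follow by induction on $n$.

\step{(C1)} Each $n$-face lies in a bounded number of $n$-cells, and two $n$-cells share at most one face. This is because patterns are simple and terminals have degree one. The case $n=0$ gives \eqref{LB}.

\step{(C2)} The faces of an $n$-cell are at distance $M^n$ in the cell, and this distance is attained by any two points with the same label. One can thus cross consecutive $(n-1)$-cells without changing label, so the largest diameter $d_n$ of an $n$-cell satisfies $d_n\le CM^{n-1}+2d_{n-1}$. Hence $d_n\lesssim M^n$, and
\[
B(x,M^n)\subset Q^*\subset B(x,CM^n)\qquad\text{for $x$ in an $n$-cell $Q$.}
\]

\step{(C3)} The group $J^n$ acts on $G$ by automorphisms. It preserves each $n$-cell and is transitive on each $n$-face. Its $j$-th factor acts in each $j$-cell by permuting cyclically the $(j-1)$-cells on the legs, and fixes the core of the $j$-cell pointwise.

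\step{(C4)} Let $h_Q$ be the function on $Q$ that equals $0$ and $1$ on the two faces and is harmonic elsewhere. Put
\[
e_p(Q):=\sum_{xy\text{ edge of }Q}|h_Q(x)-h_Q(y)|^p ,
\]
so that $e_2(Q)$ is the conductance between the faces. By (C3), $h_Q$ is constant on each $(n-1)$-face. Give each edge of the pattern the conductance $e_2(Q')$ of the cell $Q'$ that replaces it. The constants then form the harmonic function on the pattern with values $0$ at the $t_i^-$ and $1$ at the $t_i^+$. If $\lambda_{Q'}$ is its drop across $Q'$, then
\begin{equation}\label{recursion}
e_p(Q)=\sum_{Q'}|\lambda_{Q'}|^pe_p(Q').
\end{equation}

\begin{lemma}\label{lemClass}
Let $G$ be a cell graph whose $n$-cells satisfy, uniformly in $n$,
\begin{equation}\label{balance}
|Q|\approx M^{Dn},\qquad e_2(Q)\approx M^{(D-\beta)n}.
\end{equation}
Then $G\in\cG(D,\beta)$, and $\sup_y\EE_yT_{B(x,r)}\lesssim r^\beta$ for $r\ge1$.
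\end{lemma}

\bp
Conditions \eqref{LB} and \eqref{AR} follow from (C1) and (C2).

\step{Poincar\'e inequality.} Let $\cE_Q(u)$ and $\|u\|_Q^2$ be the sums of $|u(x)-u(y)|^2$ and of $u(x)^2+u(y)^2$ over the edges $xy$ of $Q$. Let $\bar u_F$ be the arithmetic mean of $u$ on a face $F$. Averaging $u$ over $J^n$ does not increase $\cE_Q$. So the faces $F,F'$ of an $n$-cell $Q$ satisfy
\begin{equation}\label{faces}
e_2(Q)\,|\bar u_F-\bar u_{F'}|^2\le\cE_Q(u).
\end{equation}
Let $K_n$ be the best constant in $\|u-\bar u_F\|_Q\le K_n\cE_Q(u)^{1/2}$, over all $n$-cells $Q$ and their faces $F$. By \eqref{faces} at level $n-1$, the means of $u$ on the $(n-1)$-faces in $Q$ differ by at most $CM^{(\beta-D)n/2}\cE_Q(u)^{1/2}$. Moreover $\bar u_F$ is an average of some of them. Both $\|\cdot\|_Q^2$ and $\cE_Q$ are additive over subcells, so $K_n\le K_{n-1}+CM^{\beta n/2}$. Hence $K_n\lesssim M^{\beta n/2}$. With \eqref{faces}, this gives the Poincar\'e inequality on $Q^*$, and (C2) gives \eqref{P}.

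\step{Exit times.} Let $F$ be an $n$-face, $n\ge1$. Let $U$ be the union of the $n$-cells containing $F$, with their other faces removed. Put $t(y)=\EE_yT_U$. Then $\Delta t=1$ on $U$, and by (C3) $t$ has a constant value $t_F$ on $F$. Let $h$ be $1$ on $F$, zero outside $U$, and harmonic in $U\setminus F$. Then
\[
\sum_Uh\,m=\langle h,\Delta t\rangle=\langle\Delta h,t\rangle=t_F\langle\Delta h,h\rangle=t_F\sum_{Q\supset F}e_2(Q).
\]
The conductances in (C4) are comparable to each other, so $h\ge c$ on the $(n-1)$-face of the marked vertex next to $F$. By the maximum principle, $h\ge c$ on the adjacent leg cells. The left side is therefore at least $cM^{Dn}$, and $t_F\gtrsim M^{\beta n}$. A walk started in an $n$-cell $Q$ must reach a face of $Q$, and then leave the corresponding set $U$, before it leaves $Q^*$. Thus $\EE_xT_{B(x,r)}\gtrsim r^\beta$.

\step{Heat kernel.} We use two standard facts for graphs with \eqref{LB} and \eqref{AR}; see \cite{GT01} and \cite{Bar17}. First, \eqref{P} implies a Nash inequality, and hence $\sup_{x,y}p_k(x,y)\lesssim k^{-D/\beta}$. This bound gives $\sup_y\PP_y(X_k\in B(x,r))\le\frac12$ for some $k\approx r^\beta$, and so $\sup_y\EE_yT_{B(x,r)}\lesssim r^\beta$. Second, the same bound on $p_k$, together with $\EE_xT_{B(x,r)}\approx r^\beta$, implies \eqref{UE}.
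\ep

\subsection{The critical curve of a cell graph}

Let $e_p^\circ(Q)$ be the part of the sum $e_p(Q)$ that comes from the core of $Q$.

\begin{lemma}\label{lemFormula}
Let $G$ be as in Lemma~\ref{lemClass}, $1<p<\infty$, and $\chi<\beta$.
\begin{enumerate}[(a)]
\item If $e_p(Q)\lesssim M^{(D-p\chi)n}$ for all $n$ and all $n$-cells $Q$, then $\beta\Gamma_G(1/p)\ge\chi$.
\item If for each $n\ge1$ some $n$-cell has $e_p^\circ(Q)\gtrsim M^{(D-p\chi)n}$, then $\beta\Gamma_G(1/p)\le\chi$.
\end{enumerate}
\end{lemma}

\bp
(a) Given $u$, let $u_n$ be equal to $\bar u_F$ on each $n$-face $F$ and harmonic elsewhere. Thus $u_0=u$. We claim that, for every $n$-cell $Q$ with $n\ge1$,
\begin{equation}\label{approx}
\sup_Q|u-u_n|\lesssim M^{\beta n}\sup_{Q^*}|\Delta u|.
\end{equation}
Let $U$ be $Q^*$ with the $n$-faces that are not faces of $Q$ removed. Write $u=v+w$, where $v$ is harmonic in $U$ and $w=0$ outside $U$. By Lemma~\ref{lemClass}, $|w|\lesssim M^{\beta n}\sup_{Q^*}|\Delta u|$.

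Let $g$ belong to the $j$-th factor of $J^n$. The function $v\circ g-v$ is harmonic in $U$ and vanishes on the cores of all $j$-cells. Consider a connected component of the complement of these cores that meets $Q$. It lies in the leg cells attached to a single $j$-face contained in $Q$, so it is a subset of $U$. The maximum principle gives $v\circ g=v$ there. Thus $v$ is $J^n$-invariant on $Q$. It is then constant on each face of $Q$, so $v=v_n$ on $Q$. Hence $u-u_n=w-w_n$ on $Q$, which proves \eqref{approx}.

Now let $u=P^kf$ with $M^{\beta N}\le k<M^{\beta(N+1)}$, and let $r=k^{1/\beta}$. The function
\[
\tilde f(x):=r^{-D}\sum_y\big(1+\delta(x,y)/r\big)^{-D-1}|f(y)|
\]
satisfies $\|\tilde f\|_p\lesssim\|f\|_p$. If $Q$ is an $n$-cell with $n\le N$, then \eqref{kernel} gives $\sup_{Q^*}(|u|+k|\Delta u|)\lesssim\inf_Q\tilde f$. Therefore
\[
\sum_{n\text{-cells }Q}\ \sup_{Q^*}\big(|u|+k|\Delta u|\big)^p\lesssim M^{-Dn}\|f\|_p^p .
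\]
On each $(n-1)$-cell $Q'$, the difference $u_{n-1}-u_n$ is an affine function of $h_{Q'}$, and its size is controlled by \eqref{approx} at levels $n-1$ and $n$. Likewise, $u_N$ is an affine function of $h_Q$ on each $N$-cell $Q$, bounded by $\sup_Q|u|$. The hypothesis yields
\[
\|\nabla(u_{n-1}-u_n)\|_p\lesssim k^{-1}M^{(\beta-\chi)n}\|f\|_p,\qquad\|\nabla u_N\|_p\lesssim M^{-\chi N}\|f\|_p .
\]
Summing over $1\le n\le N$ gives $N_p(k)\lesssim k^{-\chi/\beta}$.

(b) Let $Q$ be the given $n$-cell, $f=h_Q\1_Q$, and $k=\lfloor M^{(\beta-\eta)n}\rfloor$ with $\eta>0$ small. The core of $Q$ is at distance at least $M^{n-1}$ from the faces. By optional stopping and \eqref{exit}, $|P^kf-f|\lesssim M^{-An}$ on the core, for every $A$. Hence
\[
M^{(D/p-\chi)n}\lesssim e_p^\circ(Q)^{1/p}\lesssim\big(N_p(k)+M^{-An}\big)M^{Dn/p}.
\]
So $\Gamma_G(1/p)\le\chi/(\beta-\eta)$, and we let $\eta\to0$.
\ep

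\subsection{Proof of Theorem \ref{ThCurves} and Corollary \ref{CorRange}}\label{SsProof}
\

\medskip
\noindent{\em Proof of Theorem \ref{ThCurves}.} The set $\cK(D,\beta)$ is closed. By Proposition~\ref{propNec}, it remains to approximate a given $\Gamma\in\cK(D,\beta)$ by critical curves. We write affine functions as
\[
L_{\alpha,d}(t):=\alpha+(D-d)t .
\]
The reason is that $M^d$ edges, each with drop $M^{-\alpha}$, contribute $M^{d-p\alpha}=M^{D-pL_{\alpha,d}(1/p)}$ to the sum $\sum|\lambda_{Q'}|^p$. Each supporting line of $\beta\Gamma$ will correspond to such a group of edges.

\step{Step 1: reduction to finitely many lines.} By (K1)--(K3), a supporting line $L_{\alpha,d}$ of $\beta\Gamma$ at a point of $(0,1)$ satisfies
\[
\alpha\ge(\beta-D)_+,\qquad0\le d\le D,\qquad d-2\alpha\le D-\beta .
\]
The last inequality is an equality for a supporting line at $\frac12$. If $\beta=D+1$, then $L_{1,1}$ is such a line. We take a supporting line at $\frac12$ and finitely many others, and perturb them slightly. In view of the upper bounds in (K3), it is enough to approximate functions of the form
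\[
\psi:=\min\{L_0,L_1,\dots,L_s,\ L_{1,1},\ \beta-1\},\qquad L_i=L_{\alpha_i,d_i},
\]
by functions $\beta\Gamma_G$, where
\begin{itemize}
\item $d_0-2\alpha_0=D-\beta$, with $(\beta-D)_+<\alpha_0<\beta/2$ if $\beta<D+1$, and $\alpha_0=d_0=1$ if $\beta=D+1$;
\item $\alpha_i>(\beta-D)_+$, $0\le d_i<D$ and $d_i-2\alpha_i<D-\beta$ for $i\ge1$.
\end{itemize}
In both cases $\alpha_0\le d_0<D$. If $d_i<\alpha_i$ and $\alpha_i\ge\alpha_0$, then $L_i\ge L_0$ at $t=0$ and at $t=1$, so $L_i$ can be dropped. We may thus assume that each $i\ge1$ satisfies either $d_i\ge\alpha_i$ or $d_i<\alpha_i<\alpha_0$.

From now on $M$ is large, constants are independent of $M$ and $n$, and $o(\cdot)$ refers to $M\to\infty$. Put $\omega=M^{D-\beta}$. We denote by $[\ell,w]$ the network made of $\lceil w\rceil$ parallel paths of length $\lceil\ell\rceil$.

\step{Step 2: the background cells.} Suppose first that $\beta<D+1$, and let $a=\lfloor M^{D-1}/2\rfloor$. The core of the pattern has two parts in series.
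\begin{itemize}
\item The \emph{body} consists of $[M^{\alpha_0},\theta M^{d_0-\alpha_0}]$ and $[M/2,1]$ in parallel, where $\theta\in\{\frac12,2\}$.
\item The \emph{band} is $[\ell,a]$, where $\ell\in[M/3,M]$ is the integer for which $\delta(v^-,v^+)=M-2$.
\end{itemize}
Since $d_0>\alpha_0>0$ and $1/M=o(\omega)$, the body has conductance $(\theta+o(1))\omega$. The band and the legs have resistance $O(M^{2-D})$, which is $o(1/\omega)$ because $\beta>2$. So the pattern has conductance $(\theta+o(1))\omega$. It has at most $(\frac12+o(1))M^D$ edges.

If $\beta=D+1$, we take $a=1$, a path of length $M-2$ as the body, and no band. The conductance is then exactly $\omega=1/M$.

In both cases we attach leaves to $v^-$, as part of the core, to bring the number of edges to $\lfloor M^D\rfloor$ or $\lfloor M^D\rfloor+1$. Let $\sB_0$ be an edge. Let $\sB_n$ be obtained from one of these patterns, called $H_n$, by putting $\sB_{n-1}$ on every edge. Edge counts and conductances are multiplicative. So, choosing at each step the number of edges and the value of $\theta$, we can keep
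\[
|\sB_n|\approx M^{Dn},\qquad e_2(\sB_n)\approx\omega^n .
\]

\step{Step 3: the other lines.} For $1\le i\le s$, define a network $S_i$ by
\[
S_i:=\begin{cases}[M^{\alpha_i},M^{d_i-\alpha_i}]&\text{if }d_i\ge\alpha_i,\\[2pt]
[M^{d_i},1]\text{ in series with }[M^{\alpha_0},M^{\alpha_0-\alpha_i}]&\text{if }d_i<\alpha_i<\alpha_0.\end{cases}
\]
Its conductance is of order $M^{d_i-2\alpha_i}$ in the first case and $M^{-\alpha_i}$ in the second, so it is $o(\omega)$. Under a unit voltage, $S_i$ has $\approx M^{d_i}$ edges with drop $\approx M^{-\alpha_i}$. In the second case it also has $\approx M^{2\alpha_0-\alpha_i}\le M^{d_0}$ edges with drop $\approx M^{-\alpha_0}$. In particular, it has $o(M^D)$ edges.

Let $H_n'$ be $H_n$ with $S_1,\dots,S_s$ added in parallel with the body. We readjust $\ell\in[M/3,M]$ and the number of leaves, so that $\delta(v^-,v^+)=M-2$ and the number of edges outside the $S_i$ is unchanged. When $\beta=D+1$ nothing needs adjusting, since $\alpha_i>1$ and the added paths are longer than $M$.

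Let $\sA_0$ be an edge. Let $\sA_n$ be obtained from $H_n'$ by putting $\sA_{n-1}$ on the edges of the $S_i$, and $\sB_{n-1}$ on all the other edges. We claim that
\[
1\le\frac{|\sA_n|}{|\sB_n|}\le2,\qquad\frac12\le\frac{e_2(\sA_n)}{e_2(\sB_n)}\le2 .
\]
Assume this at level $n-1$, and measure conductances in units of $e_2(\sB_{n-1})$. The $S_i$ add $o(\omega)$ to the conductance of the body, while the band and legs still have resistance $o(1/\omega)$. The $S_i$ also have $o(M^D)$ edges. Both ratios at level $n$ are therefore $1+o(1)$, and the claim follows.

Let $G=\bigcup_n\sA_n$, where $\sA_n=\sB_n$ if $s=0$. It uses at most eight patterns, and its $n$-cells are copies of $\sA_n$ and of $\sB_n$, both of which occur. By Lemma~\ref{lemClass}, $G\in\cG(D,\beta)$.

\step{Step 4: the critical curve of $G$.} Fix $1<p<\infty$, and evaluate all lines at $1/p$. In each cell, the drop across the body is $1-o(1)$, and the total current is $\approx\omega$ in the above units. When $\beta<D+1$, the edges of the pattern outside the $S_i$ that carry a current form three groups:
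\begin{itemize}
\item $\approx M^{d_0}$ edges of the body, with drop $\approx M^{-\alpha_0}$;
\item $\approx M$ edges of the body, with drop $\approx M^{-1}$;
\item $\approx M^D$ edges of the band and legs, with drop $\approx\omega/a\approx M^{1-\beta}$.
\end{itemize}
Their contribution to $\sum|\lambda_{Q'}|^p$, with or without the legs, is comparable to
\[
Y:=M^{D-pL_0}+M^{D-pL_{1,1}}+M^{D-p(\beta-1)} .
\]
This is also true when $\beta=D+1$, since then $L_0=L_{1,1}\le\beta-1$. The contribution of the $S_i$ lies between $cX$ and $C(X+Y)$, where $X:=\sum_{i\ge1}M^{D-pL_i}$. By \eqref{recursion},
\[
e_p(\sA_n),\ e_p(\sB_n)\le\big(C(X+Y)\big)^n,\qquad e_p^\circ(\sA_n)\ge(cX)^n,\qquad e_p^\circ(\sB_n)\ge(cY)^n .
\]
Since $X+Y\approx\max\{X,Y\}\approx M^{D-p\psi(1/p)}$ and $\psi\le\beta-1$, Lemma~\ref{lemFormula} gives
\[
\beta\,\Gamma_G(1/p)=\psi(1/p)+O(1/\log M).
\]
Thus $\beta\Gamma_G\to\psi$ pointwise on $(0,1)$ as $M\to\infty$. These functions are $D$-Lipschitz by (K2), so the convergence is uniform on $[0,1]$.
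\ep

\noindent{\em Proof of Corollary \ref{CorRange}.} We regard $\sigma,\tau,\gamma_1,\gamma_2$ as functions of $t=1/p$. The function $\sigma$ is affine, with values $(1-D/\beta)_+$ at $t=0$ and $\frac12$ at $t=\frac12$. Its slope lies in $[0,D/\beta]$, and $\sigma\le\tau$, as one checks at $t=0$ and $t=1$. It follows that $\gamma_1$ and $\gamma_2$ belong to $\cK(D,\beta)$.

\step{Assertion (i).} By concavity and (K1)--(K3), every $\Gamma\in\cK(D,\beta)$ satisfies
\[
\sigma=\gamma_2\le\Gamma\le\gamma_1\ \text{ on }[0,\tfrac12],\qquad\tfrac12=\gamma_1\le\Gamma\le\gamma_2\ \text{ on }[\tfrac12,1].
\]
We conclude with Theorem~\ref{ThCurves} and Lemma~\ref{lemCurve}(a).

\step{Assertion (ii).} The positive part follows from Lemma~\ref{lemCurve}(b) and (d), from \eqref{PPtau}, and from the identity $\sigma(p)+\sigma(p')=1$. By Lemma~\ref{lemCurve}(b) and (c), \eqref{RR} fails if $\gamma<\Gamma_G(1/p)$. This gives the negative part when $p\ge2$. It also gives it when $\beta=D+1$, because then $\gamma_2=\sigma$.

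Let now $p<2$ and $\beta<D+1$, and take $G=\bigcup_n\sB_n$. On $H_n$, consider the function that goes linearly from $0$ to $1$ along each path of the body and has no drop elsewhere. Let $g_0=h_{\sB_0}$. Let $g_n$ take these values on the $(n-1)$-faces of $\sB_n$, and be an affine function of $g_{n-1}$ on each subcell. Then $g_n$ equals $0$ and $1$ on the faces, and
\[
\sum_{xy\text{ edge of }\sB_n}|g_n(x)-g_n(y)|^p\le(CM^{D-pL})^n,\qquad L:=\min\{L_0,L_{1,1}\}(1/p).
\]
Let $f$ be $1$ on an $n$-cell, $g_n$ or $1-g_n$ on the adjacent $n$-cells, and $0$ elsewhere. If \eqref{RR} holds, Lemma~\ref{lemCurve}(f) applied to $f$ gives $\beta\gamma\ge L-O(1/\log M)$ as $n\to\infty$. Since $L\to\beta\sigma(p)$ as $\alpha_0\downarrow(\beta-D)_+$, the assertion follows.

\step{Assertion (iii).} If $\beta=D+1$, then $\sigma=\tau=\gamma^*$. For $p\ge2$ we get $\Gamma_G(1/p)=\gamma_3(p)=\gamma^*(p)$, and we apply (ii) and Lemma~\ref{lemCurve}(a)--(c). For $p<2$, we take $G$ with $\Gamma_G$ close to $\gamma_1$.
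\ep

\section{Existence of super-Riesz transforms}\label{S5}

In this section $G$ satisfies the assumptions of Theorem~\ref{ThSuper}. We fix $D_G$ such that $V(x,R)\lesssim(R/r)^{D_G}V(x,r)$ for $R\ge r$.

\subsection{A Caccioppoli inequality}

Estimates of the following type are well known. We include a proof from \eqref{UE}.

\begin{lemma}\label{lemCacc}
For every ball $B=B(x,\rho)$ with $\rho\ge4$ and every function $v$,
\[
\Big(\fint_{B/8}|\nabla v|^2\Big)^{1/2}\lesssim\rho^{-\beta/2}\fint_B|v|+\rho^{\beta/2}\sup_B|\Delta v| .
\]
\end{lemma}

\bp
Let $b=\sup_B|\Delta v|$, $d(y)=\rho-\delta(x,y)$, and $S=\max_B(d/\rho)^{D_G}|v|$. Fix $y\in B$ and a small $\eta\in(0,1)$. Put $s=d(y)/4$, $k=\lfloor\eta s^\beta\rfloor$ and $T=T_{B(y,s)}$. By optional stopping,
\[
|v(y)|\le\EE_y|v(X_{k\wedge T})|+kb .
\]
The event $\{T\le k\}$ has probability at most $C\eta$ by \eqref{exit}. It can occur only if $s\ge1$, and then $d(X_T)\ge d(y)/2$. On the complementary event $X_k\in B$, and we use
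\[
p_k(y,\cdot)\le\frac{C_\eta}{V(y,s)}\le\frac{C_\eta'}{m(B)}\Big(\frac\rho{d(y)}\Big)^{D_G}.
\]
It follows that $S\le C2^{D_G}\eta S+C_\eta'\fint_B|v|+\rho^\beta b$. For $\eta$ small, this gives
\begin{equation}\label{MV}
S':=\sup_{B/2}|v|\lesssim\fint_B|v|+\rho^\beta b .
\end{equation}

Now let $t(y)=\EE_y\big[T_{B/4}\wedge\lceil\rho^\beta\rceil\big]$. We have $t\lesssim\rho^\beta$, and $t\gtrsim\rho^\beta$ on $B/8$ by \eqref{exit}. Moreover $0\le\Delta t\le1$ on $B/4$, $\Delta t\le0$ elsewhere, and $\Delta t=0$ outside $B/2$. Since $\sum\Delta t\;m=0$, we get $\|\Delta t\|_1\le2m(B)$. Summing the identity $2|\nabla v|^2=2v\Delta v-\Delta(v^2)$ against $t\,m$, we obtain
\[
\rho^\beta\sum_{B/8}|\nabla v|^2m\lesssim m(B)\big(\rho^\beta bS'+S'^2\big).
\]
We conclude with \eqref{MV}.
\ep

\subsection{A gain at each scale}

By \cite{HK12}, there are an integer $\Lambda\ge4$, a constant $c_0\in(0,1)$ and nested partitions $\cQ_j$ of $G$, $j\ge0$, such that each cube $Q\in\cQ_j$ satisfies
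\[
B(x_Q,c_0\Lambda^j)\subset Q\subset B(x_Q,\Lambda^j/c_0)
\]
for some $x_Q$. Given a function $u$, we put $g_Q:=(\fint_Q|\nabla u|^2)^{1/2}$.

The next lemma says that the energy of an almost harmonic function cannot be spread evenly over the subcubes of a cube. Its second case is the chaining argument of \cite{KM20}. Measuring the gain by sums of square roots is a device used by Bourgain \cite{Bou87} for harmonic measure.

\begin{lemma}\label{lemGain}
There are $n\ge1$, $\theta\in[\frac12,1)$ and $C$ such that, for all $u$, $j\ge0$ and $Q\in\cQ_{j+n}$,
\[
\sum_{Q'\in\cQ_j,\ Q'\subset Q}\frac{m(Q')}{m(Q)}\,g_{Q'}\le\theta g_Q+C\Lambda^{(j+n)\beta/2}\sup_Q|\Delta u| .
\]
\end{lemma}

\bp
We may assume $g_Q>0$. Let $\pi_{Q'}=m(Q')/m(Q)$, so that $\pi_{Q'}\ge c(n)>0$ by \eqref{D}. Since $\sum\pi_{Q'}g_{Q'}^2=g_Q^2$,
\begin{equation}\label{Hell}
\sum\pi_{Q'}g_{Q'}=g_Q-\frac1{2g_Q}\sum\pi_{Q'}(g_{Q'}-g_Q)^2 .
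\end{equation}
If $|g_{Q'}-g_Q|\ge g_Q/2$ for some $Q'$, the conclusion holds with $\theta=1-c(n)/8$.

Otherwise $\frac12g_Q\le g_{Q'}\le\frac32g_Q$ for all $Q'$. Put $s=\Lambda^j$, $\rho=c_0\Lambda^{j+n}/2$ and $B=B(x_Q,\rho)$. In what follows $n$ is large, and the implicit constants do not depend on $n$.

For $y\in B$, the ball $B(y,2\lambda s)$ lies in $Q$ and is covered by cubes $Q'$ contained in $B(y,Cs)$. So \eqref{P} gives
\begin{equation}\label{small}
\fint_{B(y,2s)}|u-u_{B(y,2s)}|\lesssim s^{\beta/2}g_Q .
\end{equation}
In particular, $|u_{B(y,s)}-u_{B(y',s)}|\lesssim s^{\beta/2}g_Q$ if $\delta(y,y')\le s$. A geodesic from $x_Q$ to $y$ stays in $B$, and can be cut into at most $\rho/s+1$ steps of length at most $s$. With $\kappa=u_{B(x_Q,s)}$, we get $|u_{B(y,s)}-\kappa|\lesssim\rho s^{\beta/2-1}g_Q$ for all $y\in B$. Cover $B$ by balls $B(y,s)$, $y\in B$, with bounded overlap, and use \eqref{small} again. This gives
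\[
\fint_B|u-\kappa|\lesssim\rho\,s^{\beta/2-1}g_Q .
\]

On the other hand, $B/8$ contains every $Q'$ that meets $B/16$, so $\fint_{B/8}|\nabla u|^2\gtrsim g_Q^2$. Lemma~\ref{lemCacc}, applied to $u-\kappa$, now gives
\[
g_Q\lesssim(s/\rho)^{\beta/2-1}g_Q+\rho^{\beta/2}\sup_Q|\Delta u| .
\]
Since $\beta>2$, we can fix $n$ so large that the first term on the right is absorbed. Then $g_Q\lesssim\rho^{\beta/2}\sup_Q|\Delta u|$. This suffices, because the left side of \eqref{Hell} is at most $g_Q$.
\ep

\subsection{Proof of Theorem \ref{ThSuper}}

Let $u=p_k(x,\cdot)$, and choose $N\ge0$ with $\Lambda^{Nn}\le k^{1/\beta}<\Lambda^{(N+1)n}$. Put
\[
\Phi_i:=\sum_{Q\in\cQ_{in}}m(Q)g_Q,\qquad b:=\sum_{Q\in\cQ_{Nn}}m(Q)\sup_Q|\Delta u| .
\]
By \eqref{kernel}, $b\lesssim1/k$. By \eqref{kernel} and Lemma~\ref{lemCacc}, applied to the balls $B(x_Q,8\Lambda^{Nn}/c_0)$ for $Q\in\cQ_{Nn}$, we have $\Phi_N\lesssim k^{-1/2}$. Lemma~\ref{lemGain} gives
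\[
\Phi_{i-1}\le\theta\Phi_i+C\Lambda^{in\beta/2}b\qquad\text{for }1\le i\le N.
\]
The Cauchy--Schwarz inequality gives $\|\nabla u\|_1\le\Phi_0$. Since $\theta\Lambda^{n\beta/2}\ge2$, we obtain
\[
\|\nabla u\|_1\le\theta^N\Phi_N+Cb\sum_{i=1}^N\theta^{i-1}\Lambda^{in\beta/2}\lesssim\theta^Nk^{-1/2}\lesssim k^{-\frac12-\varepsilon},
\qquad\varepsilon:=\frac{\log(1/\theta)}{n\beta\log\Lambda}.
\]
This bound is uniform in $x$, so Minkowski's inequality gives \eqref{L1}.

Thus $\Gamma_G(1)\ge\frac12+\varepsilon$. Since $\Gamma_G$ is concave and $\Gamma_G(\frac12)=\frac12$, we get $\Gamma_G(1/p)\ge\gamma_\varepsilon(p)$ for $p\le2$ and $\Gamma_G(1/p)\le\gamma_\varepsilon(p)$ for $p\ge2$. The remaining assertions follow from Lemma~\ref{lemCurve}(a)--(d) and the identity $\gamma_\varepsilon(p)+\gamma_\varepsilon(p')=1$.
\ep

\end{document}
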